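\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Generalized Bernstein--Reznikov integrals\\ by rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Clerc, Kobayashi,
{\O}rsted and Pevzner for the integral of a product of powers of the
symplectic form over three copies of $S^{2n-1}$. The proof computes one
Gaussian integral in two ways, and it also yields the exact domain of
convergence. The complex symplectic form can be treated in the same manner.
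\end{abstract}

\section{The triple integral formula}

Let $n\ge1$, and equip $\R^{2n}=\R^n\oplus\R^n$ with the symplectic form
\begin{equation}\label{eqn:form}
[(x,\xi),(y,\eta)]:=\langle y,\xi\rangle-\langle x,\eta\rangle .
\end{equation}
The purpose of this note is to give a short proof of the following result
of Clerc, Kobayashi, {\O}rsted and Pevzner
\cite[Theorem 1.1 and Section 6]{CKOP}.

\begin{theorem}\label{thm:main}
For $(\lambda_1,\lambda_2,\lambda_3)\in\C^3$, put
\[
\alpha=\lambda_1-\lambda_2-\lambda_3,\quad
\beta=-\lambda_1+\lambda_2-\lambda_3,\quad
\gamma=-\lambda_1-\lambda_2+\lambda_3,
\]
and $\delta=\alpha+\beta+\gamma$. The integral
\[
\int_{(S^{2n-1})^3}
\bigl|[Y,Z]\bigr|^{\frac{\alpha-n}{2}}
\bigl|[Z,X]\bigr|^{\frac{\beta-n}{2}}
\bigl|[X,Y]\bigr|^{\frac{\gamma-n}{2}}
\,d\sigma(X)\,d\sigma(Y)\,d\sigma(Z),
\]
taken with respect to the Euclidean surface measure $d\sigma$,
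converges absolutely if and only if
\begin{equation}\label{eqn:region}
\Re\alpha,\ \Re\beta,\ \Re\gamma>n-2
\quad\text{and}\quad
\Re\delta>-n .
\end{equation}
In this region its value is
\begin{equation}\label{eqn:value}
\bigl(2\pi^{n-\frac12}\bigr)^3\,
\frac{\Gamma\bigl(\frac{2-n+\alpha}{4}\bigr)
      \Gamma\bigl(\frac{2-n+\beta}{4}\bigr)
      \Gamma\bigl(\frac{2-n+\gamma}{4}\bigr)
      \Gamma\bigl(\frac{\delta+n}{4}\bigr)}
     {\Gamma(n)\,
      \Gamma\bigl(\frac{n-\lambda_1}{2}\bigr)
      \Gamma\bigl(\frac{n-\lambda_2}{2}\bigr)
      \Gamma\bigl(\frac{n-\lambda_3}{2}\bigr)} .
\end{equation}
\end{theorem}

For $n\ge2$ the condition on $\delta$ follows from the other three.
Since \eqref{eqn:value} is meromorphic on $\C^3$, the theorem also
provides the meromorphic continuation of the integral.

The case $n=1$ is due to Bernstein and Reznikov \cite{BR}. They passed to
a Gaussian integral over $2\times3$ matrices, and evaluated it by averaging
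over $SO(3)$, which acts on the vector of $2\times2$ minors. Bui and
Schechtman carried this method over to $\C^2$ in \cite{BS2}, and related
the case $n=1$ to Dixon's identity in \cite{BS1}. For general $n$, the only
earlier proof we know is that of \cite{CKOP}. There the integral is written
as the trace of a product of three operators. Their eigenvalues are
found from the Fourier transform of homogeneous distributions, the signed
multiplicities from the Weyl character formula, and the resulting
${}_5F_4$ series is summed by the Dougall--Ramanujan identity. The domain
of convergence requires a separate study of the singularities of the
integrand.

Our strategy is to fix $Z$, insert a Gaussian weight in $X=(x,\xi)$ and
$Y=(y,\eta)$, and arrange the variables in the array
\[
\begin{pmatrix} x&\xi\\ y&\eta\end{pmatrix}.
\]
Like a determinant, the expression \eqref{eqn:form} does not change when
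the array is transposed. Integration by rows returns the triple integral,
and integration by columns returns Gamma functions. Only polar coordinates
and Fubini's theorem are needed, and no averaging over $SO(3)$ takes place.

The idea of using a Gaussian weight in this problem is taken from
\cite{BR}. Fixing one point by a compact symmetry group is also a known
step: for $\C^2$ it appears in \cite{ZZ} (see \cite[\S1.1]{BS1}). What we
add is the exchange of rows and columns, which finishes the computation for
all $n$ at once.

Section \ref{sec:gauss} recalls the Gaussian integrals that we need, and
Section \ref{sec:proof} proves convergence and the formula
\eqref{eqn:value} under the condition \eqref{eqn:region}. Section
\ref{sec:other}, which is not needed for Theorem \ref{thm:main}, treats the
complex symplectic form. In Section \ref{sec:conv} we read off the
necessity of \eqref{eqn:region} from the poles of \eqref{eqn:value}.

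Notation: $S=S^{2n-1}$, and $|X|$ is the Euclidean norm. A function $f$ is
homogeneous of degree $s$ if $f(rX)=r^sf(X)$ for $r>0$. Integrands are
defined up to null sets.

\section{Gaussian integrals of homogeneous functions}\label{sec:gauss}

The material of this section is classical (cf.\ \cite{F} and the appendix
of \cite{BR}). Let $f$ be a measurable function on $\R^N$, homogeneous of
degree $s$ with $\Re s>-N$, which is either non-negative (with $s$ real) or
integrable on $S^{N-1}$. Polar coordinates give
\begin{equation}\label{eqn:polar}
\int_{\R^N}f(X)\,e^{-|X|^2}dX
=\frac12\,\Gamma\Bigl(\frac{N+s}{2}\Bigr)\int_{S^{N-1}}f\,d\sigma .
\end{equation}
In particular, $\operatorname{vol}(S)=2\pi^n/\Gamma(n)$, and
\begin{equation}\label{eqn:line}
\int_\R|t|^se^{-t^2}dt=\Gamma\Bigl(\frac{s+1}{2}\Bigr)
\qquad(\Re s>-1).
\end{equation}
We shall work with exponents in the set
\[
\Omega:=\{(a,b,c)\in\C^3:\ \Re a,\ \Re b,\ \Re c>-1,\ \ \Re(a+b+c)>-2n\}.
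\]
On $\Omega$, the sum of any two exponents has real part greater than
$-2n$, so it is an admissible degree in \eqref{eqn:polar} for $N=2n$.

\begin{lemma}\label{lem:gauss}
Let $(a,b,c)\in\Omega$.

{\upshape 1)} For a non-zero linear form $\ell$ on $\R^{2n}$,
\[
\int_{\R^{2n}}|\ell(V)|^ce^{-|V|^2}dV
=\pi^{n-\frac12}\,\Gamma\Bigl(\frac{c+1}{2}\Bigr)\|\ell\|^c .
\]

{\upshape 2)} If $u$ and $u'$ are two different coordinates of
$U\in\R^{2n}$, then
\[
\int_{\R^{2n}}|u|^a|u'|^b|U|^ce^{-|U|^2}dU
=\pi^{n-1}\,\Gamma\Bigl(\frac{a+1}{2}\Bigr)\Gamma\Bigl(\frac{b+1}{2}\Bigr)
\frac{\Gamma\bigl(n+\frac{a+b+c}{2}\bigr)}{\Gamma\bigl(n+\frac{a+b}{2}\bigr)} .
\]
\end{lemma}

\begin{proof}
1) After a rotation, $\ell(V)$ is $\|\ell\|$ times the first coordinate of
$V$. Apply \eqref{eqn:line} in each coordinate.

2) For $c=0$, apply \eqref{eqn:line} in each coordinate. The factor $|U|^c$
raises the degree from $a+b$ to $a+b+c$ and equals $1$ on the sphere. By
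\eqref{eqn:polar}, it multiplies the integral by the stated quotient of
Gamma functions.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set $a=\frac{\alpha-n}{2}$, $b=\frac{\beta-n}{2}$,
$c=\frac{\gamma-n}{2}$, and denote the triple integral by $I(a,b,c)$.
The condition \eqref{eqn:region} says that $(a,b,c)\in\Omega$, which we
assume throughout this section.

We first take $a,b,c$ real. All integrands are then non-negative, so
Tonelli's theorem justifies each step below, and the result is finite. For
complex exponents, taking absolute values replaces $a,b,c$ by their real
parts. Hence the integrals converge absolutely, and the same steps are
valid by Fubini's theorem.

\subsection{Reduction to a double integral}

Identify $(x,\xi)\in\R^{2n}$ with $x+i\xi\in\C^n$. Then $[\ ,\ ]$ is the
imaginary part of the Hermitian product. The unitary group therefore
preserves $[\ ,\ ]$ and $d\sigma$, and it is transitive on $S$. Thus the
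integral over $X=(x,\xi)$ and $Y=(y,\eta)$ does not depend on $Z$. Choose
$Z=(0,e_1)$, where $e_1$ is the first basis vector of $\R^n$. Then
$[Y,Z]=-y_1$ and $[Z,X]=x_1$, so that
\[
I(a,b,c)=\frac{2\pi^n}{\Gamma(n)}\int_{S\times S}
|y_1|^a|x_1|^b\bigl|[X,Y]\bigr|^c\,d\sigma(X)\,d\sigma(Y).
\]

\subsection{Integration by rows and by columns}

We compute in two ways the Gaussian integral
\[
K:=\int_{\R^{2n}\times\R^{2n}}
|y_1|^a|x_1|^b\bigl|[X,Y]\bigr|^c\,e^{-|X|^2-|Y|^2}\,dX\,dY .
\]
The factor in front of the exponential is homogeneous of degree $b+c$ in
the row $X$, and of degree $c+a$ in the row $Y$. Applying
\eqref{eqn:polar} in each row, we get
\begin{equation}\label{eqn:rows}
K=\frac{\Gamma(n)}{8\pi^n}\,
\Gamma\Bigl(n+\frac{b+c}{2}\Bigr)\Gamma\Bigl(n+\frac{c+a}{2}\Bigr)\,I(a,b,c).
\end{equation}

Now group the same variables into the columns $U=(x,y)$ and $V=(\xi,\eta)$.
Then $|X|^2+|Y|^2=|U|^2+|V|^2$, and both $x_1$ and $y_1$ are coordinates of
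$U$. For fixed $U$, the expression
$[X,Y]=\langle y,\xi\rangle-\langle x,\eta\rangle$ is a linear form in $V$
of norm $|U|$. We integrate first in $V$ and then in $U$, using the two
parts of Lemma \ref{lem:gauss}:
\begin{align}
K&=\pi^{n-\frac12}\,\Gamma\Bigl(\frac{c+1}{2}\Bigr)
\int_{\R^{2n}}|y_1|^a|x_1|^b|U|^ce^{-|U|^2}dU\notag\\
&=\pi^{2n-\frac32}\,
\Gamma\Bigl(\frac{a+1}{2}\Bigr)\Gamma\Bigl(\frac{b+1}{2}\Bigr)
\Gamma\Bigl(\frac{c+1}{2}\Bigr)
\frac{\Gamma\bigl(n+\frac{a+b+c}{2}\bigr)}{\Gamma\bigl(n+\frac{a+b}{2}\bigr)} .
\label{eqn:columns}
\end{align}

Comparison of \eqref{eqn:rows} and \eqref{eqn:columns} gives
\begin{equation}\label{eqn:abc}
I(a,b,c)=\bigl(2\pi^{n-\frac12}\bigr)^3\,
\frac{\Gamma\bigl(\frac{a+1}{2}\bigr)\Gamma\bigl(\frac{b+1}{2}\bigr)
      \Gamma\bigl(\frac{c+1}{2}\bigr)\Gamma\bigl(n+\frac{a+b+c}{2}\bigr)}
     {\Gamma(n)\,\Gamma\bigl(n+\frac{b+c}{2}\bigr)
      \Gamma\bigl(n+\frac{c+a}{2}\bigr)\Gamma\bigl(n+\frac{a+b}{2}\bigr)} .
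\end{equation}
This is \eqref{eqn:value}, because
\[
\frac{a+1}{2}=\frac{2-n+\alpha}{4},\qquad
n+\frac{b+c}{2}=\frac{n-\lambda_1}{2},\qquad
n+\frac{a+b+c}{2}=\frac{\delta+n}{4},
\]
and likewise after cyclic permutation. The remaining assertion of Theorem
\ref{thm:main}, divergence outside $\Omega$, is Proposition \ref{prop:conv}
below. \qed

\section{The complex triple integral}\label{sec:other}

Extend $[\ ,\ ]$ to a complex bilinear form on $\C^{2n}$, whose unit sphere
is $S^{4n-1}$.

\begin{theorem}\label{thm:complex}
For $(a,b,c)\in\Omega$, the following integral converges absolutely, and
\begin{align*}
&\int_{(S^{4n-1})^3}
\bigl|[Y,Z]\bigr|^{2a}\bigl|[Z,X]\bigr|^{2b}\bigl|[X,Y]\bigr|^{2c}
\,d\sigma(X)\,d\sigma(Y)\,d\sigma(Z)\\
&\qquad=\bigl(2\pi^{2n}\bigr)^3\,
\frac{\Gamma(a+1)\Gamma(b+1)\Gamma(c+1)\Gamma(2n+a+b+c)}
     {\Gamma(2n)\Gamma(2n+b+c)\Gamma(2n+c+a)\Gamma(2n+a+b)} .
\end{align*}
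\end{theorem}

\begin{proof}
Call the integral $I_\C$, and let $K_\C$ be defined like $K$, with
$\C^{2n}$ in place of $\R^{2n}$ and with doubled exponents. The compact
symplectic group $U(2n)\cap Sp(n,\C)$ is transitive on $S^{4n-1}$, so we
may again fix $Z=(0,e_1)$. Since
$\operatorname{vol}(S^{4n-1})=2\pi^{2n}/\Gamma(2n)$, integration by rows,
using \eqref{eqn:polar} with $N=4n$, gives
\[
K_\C=\frac{\Gamma(2n)}{8\pi^{2n}}\,\Gamma(2n+b+c)\,\Gamma(2n+c+a)\,I_\C .
\]
For the columns, repeat the proof of Lemma \ref{lem:gauss} with unitary
rotations, replacing \eqref{eqn:line} by
$\int_\C|t|^{2s}e^{-|t|^2}dt=\pi\Gamma(s+1)$. The integral in $V$ is
$\pi^{2n}\Gamma(c+1)|U|^{2c}$, and the integral in $U$ then gives
\[
K_\C=\pi^{4n}\,\Gamma(a+1)\Gamma(b+1)\Gamma(c+1)\,
\frac{\Gamma(2n+a+b+c)}{\Gamma(2n+a+b)} .
\]
The theorem follows by comparison. Convergence is justified as in Section
\ref{sec:proof}.
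\end{proof}

For $n=1$, Theorem \ref{thm:complex}, written in an affine coordinate on
$\C P^1$, is the integral of A.~and Al.~Zamolodchikov \cite{ZZ}; see
\cite{BS1,BS2} for earlier proofs. Clare \cite{C} has applied the trace
method to $Sp(n,\C)$, with a kernel built from $\Re[\ ,\ ]$.

\begin{remark}
The column computation works because $x_1$ and $y_1$ lie in the same
column. If $[\ ,\ ]$ is replaced by the inner product and $Z$ is the first
basis vector, these two coordinates are multiplied together in
$\langle X,Y\rangle$, and the argument does not apply. That integral is
expressed by a ${}_3F_2$ series in \cite[Section 4]{CKOP}, where the
conformal integral is also discussed. We do not treat these two cases.
\end{remark}

\section{The domain of convergence}\label{sec:conv}

We complete the proof of Theorem \ref{thm:main} by showing that the region
found in Section \ref{sec:proof} cannot be enlarged.

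\begin{proposition}\label{prop:conv}
If $(a,b,c)\notin\Omega$, then the integral $I(a,b,c)$ does not converge
absolutely.
\end{proposition}

\begin{proof}
We may take $a,b,c$ real, so that $I(a,b,c)\in(0,\infty]$. Since
$\bigl|[X,Y]\bigr|\le1$ on $S\times S$, the function $I$ is non-increasing
in each exponent.

Suppose that some exponent is at most $-1$. By cyclic symmetry, we may
assume $c\le-1$. Put $a'=\max(a,0)$ and $b'=\max(b,0)$. For $t>-1$ we have
$(a',b',t)\in\Omega$ and $I(a,b,c)\ge I(a',b',t)$. As $t\downarrow-1$, the
factor $\Gamma(\frac{t+1}{2})$ in \eqref{eqn:abc} tends to infinity, while
the arguments of all the other Gamma factors have positive limits. Hence
$I(a,b,c)=\infty$.

Otherwise $a,b,c>-1$, and $c\le t_0:=-2n-a-b$. For $t>t_0$ we have
$(a,b,t)\in\Omega$ and $I(a,b,c)\ge I(a,b,t)$. As $t\downarrow t_0$, the
factor $\Gamma(n+\frac{a+b+t}{2})$ tends to infinity, while the other
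arguments have positive limits because $a,b,t_0>-1$. Again
$I(a,b,c)=\infty$.
\end{proof}

\end{document}
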